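# Stable phase chimeras on directed hyperrings

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a chimera state, identical oscillators split into an ordered and a disordered domain. Simulations on $m$-directed hypergraphs have suggested that directionality can create such states, and that many-body interactions support them where pairwise ones do not. We prove both statements for frequency-locked chimeras of Stuart-Landau oscillators with cubic coupling. On a $1$-directed $2$-hyperring with two favored directions, the unreduced equations have exponentially many attracting phase chimeras. The coherent domain is a twisted wave, and the incoherent domain can fill any prescribed fraction of the ring below one. For the same parameters, every stable locked state of the clique-projected network is a nearly uniform wave. Both results hold on an open set of weights and coupling strengths that does not shrink as the ring grows. Finally, we show that these chimeras do not exist on the symmetric hyperring, and that their incoherent part is unstable on its own.

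## I. Introduction

Identical oscillators on a ring need not behave identically. Some may be ordered while the others are not, a situation described by Kuramoto and Battogtokh [1] and named a chimera state by Abrams and Strogatz [2]. In finite rings such states are often only long transients [3], although stable ones are known in specially structured networks [4,5]. The disorder may also be frozen in time. This happens in the spatially chaotic profiles of coupled maps [6] and in *phase chimeras* [7], where all units share the same frequency and amplitude.

Higher-order interactions favor such patterns. They produce extensive multistability under global coupling [8,9], and chimeras on rings [10]. Zhang *et al.* [11] found numerically that, on symmetric ring hypergraphs, frozen chimeras compete with twisted states. Yi *et al.* [12] recently obtained neutrally stable breathing chimeras in a mean-field reduction of two populations with triadic coupling.

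Our starting point is the work of Tchinda Djeudjo, Carletti, Nakao and Muolo [13], who combined the hyperrings of Ref. [14] with the $m$-directed hyperedges of Ref. [15]. They reported that some chimeras arise from directionality, and that chimeras occupy a wider parameter range on the hyperring than on its clique projection. Their evidence comes from finite-time simulations, in which the incoherent fraction decreases with the ring size, and they left stability as an open problem. Later work has addressed the numerical classification of chimeras [16] and complete synchronization on directed hypergraphs [17]. We know of no proof that a chimera on a hyperring is an attractor, or that the projected network lacks one.

In this work we give both proofs, for the equations of Ref. [13]. We use a different part of their three-parameter family of hyperrings: they simulated one favored direction, whereas we favor two.

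Several ingredients are borrowed. Continuing arbitrary symbol sequences uniformly in the network size goes back to MacKay and Sepulchre [18]. Stabilizing a ring by making some units damp what others amplify is familiar from traffic control [19]. Our instability argument uses the imaginary gauge transformation of Hatano and Nelson [20]. The pairwise result is an analogue of that of Rogge and Aeyels for the plain unidirectional ring [21].

Section II sets up the model, and Sec. III presents the results. The estimates that are uniform in the ring size are proved in the Appendices.

## II. The framework

### A. Directed hyperrings and their clique projections

The $2$-hyperring has $N=2M$ nodes, numbered modulo $N$, and $M$ hyperedges $\{2k-2,2k-1,2k\}$. The even nodes are junctions. Each hyperedge is a superposition of three $1$-directed ones, whose heads $2k$, $2k-1$ and $2k-2$ carry the weights $q_1$, $q_2$ and $q_3$, respectively. We take $q=(q_1,q_2,q_3)\in[0,2]^3$. The clique projection replaces each directed hyperedge by two links of the same weight, from its tails to its head.

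The symmetric hyperring is $q=(1,1,1)$, and the main text of Ref. [13] follows the line $(1,p,p)$. We work near
$$q^*=(1,1,0),$$
which includes the line $(1,1,p)$ for small $p$. Even at $q^*$ the structure is strongly connected, so no node acts as a free pacemaker.

### B. Stuart-Landau oscillators and phase reduction

With $z_i=x_i+\imath y_i$ and $\alpha,\omega,\epsilon>0$, the two models of Ref. [13] read
$$\dot z_i=(\alpha+\imath\omega-|z_i|^2)z_i+\epsilon(1+\imath)\sum q\,\big[h(x_j,x_{j'})-2x_i^3\big].\tag{1}$$
The sum runs over the directed hyperedges with head $i$, tails $j,j'$ and weight $q$. On the hyperring $h=x_j^2x_{j'}+x_{j'}^2x_j$, because the adjacency tensor is symmetric in the tails. On the projected network $h=x_j^3+x_{j'}^3$.

Put $z_i=\sqrt\alpha\,(1+r_i)e^{\imath\theta_i}$ and $\kappa=\frac34\alpha\epsilon$. Then
$$\dot r_i=-\alpha r_i(1+r_i)(2+r_i)+\kappa F_i,\qquad \dot\theta_i=\omega+\kappa H_i.\tag{2}$$
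The functions $F_i,H_i$ are smooth and linear in the weights, and they involve only the hyperedges containing $i$. At $r=0$,
$$H_i=\tfrac43(\cos\theta_i-\sin\theta_i)\sum q\,\big[h(\cos\theta_j,\cos\theta_{j'})-2\cos^3\theta_i\big].$$

Let the tails have phases $t$ and $t+b$, and the head $t+a$. The first harmonic of $h$ is $\frac32f(b)\cos(t+b/2)$, where
$$f(b)=\cos\frac b2\cdot\frac{1+2\cos b}{3}\ \ \text{(hyperring)},\qquad f(b)=\cos\frac b2\ \ \text{(network)}.$$
The hyperedge therefore contributes $q\,[G(a,b)-1]$ to the average of $H_i$ over $t$, with
$$G(a,b)=\sqrt2\,f(b)\sin\Big(\frac b2-a+\frac\pi4\Big).\tag{3}$$
This is the phase reduction of Ref. [13] in factored form. The two reduced models differ only by the factor $(1+2\cos b)/3$, which changes sign when the tails are $120^\circ$ apart.

### C. Locked states, shapes, and total variation

We measure the distance from the weakly coupled, fully directed limit by
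$$\delta=\sqrt\epsilon+|q-q^*|.$$
Constants, including those in $O(\cdot)$, do not depend on $M$ unless we say so.

A *locked state* is a periodic solution with $|r_i|\le1/2$ on which every $\theta_i$ advances by $2\pi$ per period. It is *stable* if its Floquet multiplier $1$ is algebraically simple and all the others have modulus less than one. By the Andronov-Witt theorem, it then attracts an open set of initial conditions exponentially fast. It is *unstable* if some multiplier has modulus greater than one.

Evaluating Eq. (2) at an extremum of $r_i$ shows that a locked state has $r_i=O(\epsilon)$. Write its angular frequency as $\Omega=\omega+\kappa(\nu-1)$. Then $\nu$ is bounded, and $\theta_i=\Omega t+\phi_i+O(\epsilon)$, where $\phi_i$ is the mean of $\theta_i-\Omega t$. We define the *shape* of hyperedge $k$ as
$$c_k=(a_k,b_k)=(\phi_{2k-1}-\phi_{2k-2},\ \phi_{2k}-\phi_{2k-2})\pmod{2\pi}.$$
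Averaging the phase equations of nodes $2k-1$ and $2k$ gives
$$\begin{aligned}1-\nu&=q_2\,[1-G(a_k,b_k)+O(\epsilon)],\\ 1-\nu&=q_1\,[1-G(b_k,a_k)+O(\epsilon)]+q_3\,[1-G(-a_{k+1},b_{k+1}-a_{k+1})+O(\epsilon)].\end{aligned}\tag{4}$$
Up to an error $O(\delta)$, every shape thus solves
$$\mathcal G(a,b):=\big(G(a,b),G(b,a)\big)^\top=\nu\mathbf 1,\qquad \mathbf 1=(1,1)^\top.\tag{5}$$

Let $J=D\mathcal G$. In the phase model at $q^*$, a perturbation $e^{\kappa st}$ of node $2k-2$ is passed to node $2k$ with the gain
$$T(s)=-(0,1)\,(s-J)^{-1}J\mathbf 1.$$
If $J$ is invertible, then along a branch of solutions of Eq. (5)
$$T(0)=1,\qquad T'(0)=(0,1)J^{-1}\mathbf 1=\frac{db}{d\nu}.\tag{6}$$

A domain of equal shapes is a twisted wave which, as in Ref. [11], we count as coherent. A phase chimera combines such a domain with one in which the shapes are disordered. To quantify disorder, we apply the normalized total variation of Refs. [13,14] to the phase increments:
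$$V=\frac1{\pi M}\sum_k\|b_{k+1}-b_k\|,$$
where $\|\cdot\|$ is the distance on the circle. This quantity vanishes on twisted waves.

## III. Results

### A. Phase chimera states on the hyperring

The construction rests on two facts. A single hyperedge has three stable shapes at the same frequency. One of them damps perturbations much more strongly than the other two amplify them.

**Lemma 1.** *Consider the hyperring, and let $\beta>0$. There is a compact interval $I$ of positive length on which Eq. (5) has smooth solutions $c^0(\nu)$, $c^+(\nu)$, $c^-(\nu)$ with the following properties.*

*(a) $c^0=(a,a)$ with $90^\circ<a<120^\circ$, and $c^+\in(228^\circ,240^\circ)\times(180^\circ,186^\circ)$. The shape $c^-$ is $c^+$ with its entries exchanged.*

*(b) At all three shapes, the eigenvalues of $J$ have negative real part.*

*(c) Their gains satisfy $T_0(s)=\lambda/(s+\lambda)$ with $\lambda=\lambda(\nu)>0$, and $|T_\pm(s)|\le|T_0(s)|^{-\beta}$ for $\operatorname{Re}s\ge0$.*

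*(d) At some point of the positive imaginary axis, both $|T_+|$ and $|T_-|$ exceed $1$.*

*Proof.* We begin on the diagonal, where
$$g(a):=G(a,a)=\tfrac16(1+2\cos a)(1+\cos a-\sin a).$$
For $a=90^\circ+t$ with $0<t<30^\circ$,
$$0<-6g=(1-2\sin t)(\sin t+\cos t-1)\le(1-2\sin t)\sin t\le\tfrac18.$$
Since $g(90^\circ)=g(120^\circ)=0$ and $g'(90^\circ)=-1/6$, the derivative $g'$ has a first zero $a_*$ in $(90^\circ,120^\circ)$. The value $\nu_*=g(a_*)$ lies in $[-1/48,0)$.

Take $c^0=(a,a)$ with $a$ slightly below $a_*$. Then $J\mathbf 1=-\lambda\mathbf 1$ with $\lambda=-g'(a)>0$, which gives the formula for $T_0$. Moreover, $\lambda\to0$ as $\nu\downarrow\nu_*$. The other eigenvalue is
$$2J_{11}+\lambda=-2\sqrt2f(a)\cos(45^\circ-a/2)+\lambda,$$
which is negative near $a_*$.

Next we construct $c^+$ at $\nu=\nu_*$. Put $a=180^\circ+2u$ and $b=180^\circ+2v$, and define
$$\varphi(u)=\sin u\,(1-4\sin^2u),\qquad P=45^\circ+2u-v,\qquad Q=45^\circ+2v-u.$$
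Equation (5) becomes
$$\varphi(v)\sin P=\varphi(u)\sin Q=-3\nu_*/\sqrt2\in(0,\,0.045).$$
On the rectangle $24^\circ\le u\le30^\circ$, $0\le v\le3^\circ$, we have $P\in[90^\circ,105^\circ]$ and $Q\in[15^\circ,27^\circ]$. On its sides:

- $\varphi(v)\sin P$ vanishes at $v=0$, and is at least $\varphi(3^\circ)\sin105^\circ>0.049$ at $v=3^\circ$;
- $\varphi(u)\sin Q$ vanishes at $u=30^\circ$, and is at least $\varphi(24^\circ)\sin21^\circ>0.049$ at $u=24^\circ$.

The Poincaré-Miranda theorem gives a solution in the interior. At this solution,
$$J=\begin{pmatrix}\nu_*\cot P&-\frac{\sqrt2}6\,[\varphi'(v)\sin P-\varphi(v)\cos P]\\[2pt] -\frac{\sqrt2}6\,[\varphi'(u)\sin Q-\varphi(u)\cos Q]&\nu_*\cot Q\end{pmatrix}.$$
From $\varphi'(u)=\cos u\,(1-12\sin^2u)$ we get $\varphi'(v)>0.96$ and $\varphi'(u)<-0.85$. Hence
$$-J_{12}J_{21}>\tfrac1{18}(0.96)^2(0.85)(0.25)>0.0108,\qquad |J_{11}J_{22}|\le\nu_*^2<0.0005.$$
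Also $0<\cot P+\cot Q\le\cot15^\circ$. It follows that
$$\Delta:=\det J>0.01,\qquad 0<\Theta:=-\operatorname{tr}J<0.08.$$
By the implicit function theorem, $c^+$ and these bounds persist on a compact neighborhood of $\nu_*$. Exchanging the entries gives $c^-$, with the same $\Delta$ and $\Theta$. This proves (a) and (b).

Each $T_\pm$ has the form $(\gamma_\pm s+\Delta)/(s^2+\Theta s+\Delta)$ with $\gamma_\pm$ real. Thus $|T_\pm(\imath\sqrt\Delta)|\ge\sqrt\Delta/\Theta>1$, which is (d).

It remains to prove the inequality in (c). For real $y$, the function $|T_\pm(\imath y)|^2$ is smooth, even, bounded and equal to $1$ at $y=0$. So there is a constant $K$, uniform for $\nu$ near $\nu_*$, with
$$\log|T_\pm(\imath y)|\le K\min(y^2,1).$$
By concavity of the logarithm,
$$-\log|T_0(\imath y)|\ge\tfrac12\log(1+\lambda^{-2})\min(y^2,1).$$
Choose $I$ just above $\nu_*$, so that $\frac\beta2\log(1+\lambda^{-2})\ge K$ on $I$. Then $|T_\pm T_0^\beta|\le1$ on the imaginary axis. This function is analytic in the right half-plane and vanishes at infinity, so the maximum principle gives (c). ∎

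**Theorem 1.** *Fix $\alpha,\omega>0$ and $\rho\in(0,1)$, and take $\beta=(1-\rho)/2$ in Lemma 1. There are $\delta_0>0$, $M_0$ and $C$ such that the following holds whenever $\delta\le\delta_0$ and $M\ge M_0$. For every word $w\in\{0,+,-\}^M$ with at most $\rho M$ nonzero letters, Eq. (1) on the hyperring has a stable locked state with $\nu\in I$ and*
$$|c_k-c^{w_k}(\nu)|\le C\delta\qquad\text{for all }k.$$

The key estimate follows from Lemma 1(c). If the fraction of nonzero letters is $\rho'\le\rho$, then $1-\rho'-\beta\rho'\ge\beta$, and therefore
$$\prod_k|T_{w_k}(s)|\le|T_0(s)|^{\beta M}\qquad(\operatorname{Re}s\ge0).\tag{7}$$
Every nonconstant perturbation thus comes back weaker after one turn around the ring. The slowest decay rate nevertheless tends to zero as $M$ grows, so ordinary perturbation theory would make $\delta_0$ depend on $M$. Appendices A and B prove existence and stability with uniform constants.

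To obtain chimeras, fill an arc of $\lfloor\rho M\rfloor$ hyperedges with arbitrary signs, and put $0$ elsewhere. This gives $2^{\lfloor\rho M\rfloor}$ attractors whose coherent domains occupy the same arc. In each of them all frequencies are equal, and all amplitudes are $\sqrt\alpha+O(\epsilon)$.

Different letters have values of $b$ more than $40^\circ$ apart. If the signs are drawn by fair coin tosses, then $V>\rho/10$ with probability tending to one as $M\to\infty$. The disorder therefore does not fade with the system size.

The nonzero letters need not be contiguous, so multi-headed chimeras and interspersed patterns are covered too. For $\rho>2/3$ almost every word is admissible, and there are at least $(1-o(1))\,3^{N/2}$ coexisting stable limit cycles.

### B. Locked states on the clique-projected network

**Theorem 2.** *Fix $\alpha,\omega,\eta>0$. There are $\delta_0>0$ and $M_0$ such that the following holds whenever $\delta\le\delta_0$ and $M\ge M_0$. Every locked state of Eq. (1) on the clique-projected network either is unstable or has all its shapes within $\eta$ of a single shape $(a,a)$.*

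In particular, every stable locked state has $V\le2\eta/\pi$. The proof needs the fact that feedback around a long ring cannot stabilize an unstable hyperedge, which is shown in Appendix C.

**Lemma 2.** *Consider a sequence of locked states with $\delta\to0$ and $M\to\infty$, whose shapes approach a fixed finite set $Z$ uniformly in $k$. Suppose that one shape from each state converges to $c\in Z$, and that $J(c)$ has an eigenvalue with positive real part. Then all but finitely many of the states are unstable.*

*Proof of Theorem 2.* Put $d=(b-a)/2$ and $\psi=\pi/4-(a+b)/2$. For the network, Eq. (3) becomes
$$G(a,b)=\tfrac12(\cos2d+\sin2d)+\tfrac1{\sqrt2}\sin(\psi+d),$$
and $G(b,a)$ is obtained by changing the sign of $d$. Equation (5) is thus equivalent to
$$\sin d\,(\sqrt2\cos d+\cos\psi)=0,\qquad \cos2d+\sqrt2\sin\psi\cos d=2\nu.$$
Differentiation gives $\operatorname{tr}J=-\cos2d-\sqrt2\cos\psi\cos d$. There are two cases.

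- If $\cos\psi=-\sqrt2\cos d$, then $2\nu=-\sin\psi\,(\sin\psi+\cos\psi)$, which leaves finitely many shapes. All of them have $\operatorname{tr}J=1$.
- If $\sin d=0$, then $a=b$ and $g(a):=\frac12+\frac1{\sqrt2}\sin(\frac\pi4-a)=\nu$. Here $g'(a)$ is an eigenvalue of $J$. There are at most two solutions, and at most one has $g'(a)\le0$.

So for each $\nu$ the solution set $Z$ is finite. At most one of its elements has no eigenvalue in the open right half-plane, and that element is diagonal.

Suppose the theorem fails along a sequence with $\delta\to0$ and $M\to\infty$. Pass to a subsequence on which $\nu$ converges. By Eq. (4) and compactness of the torus, the shapes approach the corresponding set $Z$ uniformly. They do not all lie within $\eta$ of one diagonal shape. Hence, along a further subsequence, one of them tends to an element of $Z$ with an eigenvalue of positive real part. By Lemma 2 the states are eventually unstable, a contradiction. ∎

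Together, the two theorems give an open set of parameters $(\epsilon,q)$, common to all large rings, on which the hyperring has exponentially many stable phase chimeras and its projection has none.

### C. The role of directionality and of the coherent domain

Call a hyperedge *scattered* if $a,b\in[120^\circ,240^\circ]$. The shapes $c^\pm$ are of this kind.

**Proposition 1.** *Consider a locked state of the hyperring, with any weights such that $q_2>0$. If $\epsilon$ is small enough, independently of $M$ and $q$, the following hold.*

*(i) If two consecutive hyperedges are scattered, then $11q_2\ge9q_1+6q_3$.*

*(ii) If some hyperedge is scattered, then no hyperedge has its three phases within $30^\circ$ of one another.*

*Proof.* On $[120^\circ,240^\circ]$ we have $|f|\le1/(9\sqrt3)$. A scattered shape therefore has $|G(a,b)|<0.091$ and $|G(b,a)|<0.091$. It also has $0\le f(b-a)\le1$, and so
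$$G(-a,b-a)=\sqrt2f(b-a)\sin\Big(\frac{a+b}2+45^\circ\Big)\le\sqrt2\sin165^\circ<0.37.$$
Equation (4) now gives $1.1\,q_2\ge1-\nu\ge0.9\,q_1+0.6\,q_3$, which is (i).

If the three phases are within $30^\circ$ of one another, then $G(a,b)\ge\sqrt2f(30^\circ)\sin15^\circ>0.3$. By Eq. (4), $G(a_k,b_k)$ is independent of $k$ up to $O(\epsilon)$. This proves (ii). ∎

The inequality in (i) fails for $q=(1,1,1)$, so the incoherent domains of Theorem 1 require directionality. It also fails on the line $(1,p,p)$ with $0<p\le1$, so they are different from the patterns seen there in Ref. [13]. Part (ii) shows that the twist of the coherent domain is unavoidable: an in-phase domain cannot lock to a scattered hyperedge.

The coherent hyperedges are also needed for stability, as we prove in Appendix B.

**Proposition 2.** *In the setting of Theorem 1, there is $\eta>0$ such that the following holds for small $\delta$ and large $M$. Every locked state with $\nu\in I$ in which each shape lies within $\eta$ of $c^+(\nu)$ or $c^-(\nu)$ is unstable.*

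Here coherence stabilizes incoherence. This is the reverse of the mechanism of Zhang and Motter [5], in which the incoherent domain stabilizes the coherent one.

## IV. Conclusion

We have shown that phase chimeras on directed hyperrings can be permanent, extensive and exponentially numerous. They are attractors of the full Stuart-Landau equations for any $\alpha,\omega>0$, including the values $\alpha=\omega=1$ of Ref. [13]. They disappear if the hyperring is made symmetric or is replaced by its clique projection. The three-body coupling gives each hyperedge several stable shapes, and directionality lets neighboring hyperedges take these shapes independently.

Some questions remain open. We have not computed $\delta_0$ and $M_0$, nor the sizes of the basins of attraction. Our theorems concern locked states, so they do not decide whether the traveling amplitude-mediated chimeras of Ref. [13] are permanent. Nor do they exclude non-locked chimeras on the projected network.

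## Appendix A: Existence of the locked states

Here and in Appendix B, constants may depend on $\alpha,\omega,\rho$, but not on $w$ or on $\nu\in I$. Norms over the ring are maximum norms.

We describe each node in its own time $\tau=\Omega t+\phi_i$, by setting $r_i=R_i(\tau)$ and $\theta_i=\tau+\Psi_i(\tau)$. The profiles are $2\pi$-periodic and $\langle\Psi_i\rangle=0$, where brackets denote the mean. Equation (2) becomes
$$\Omega R_i'+2\alpha R_i=-\alpha R_i^2(3+R_i)+\kappa F_i,\qquad \Omega\Psi_i'=\kappa\,(H_i-\langle H_i\rangle),\tag{A1}$$
$$\langle H_i\rangle=\nu-1.\tag{A2}$$
A neighbor $j$ enters at the time $\tau+\phi_j-\phi_i$, and these shifts are determined by the shapes. We first treat $c=(c_k)$ as free variables, without requiring the phases to close up around the ring.

The operators on the left of Eq. (A1) have bounded inverses from $C^0$ to $C^1$, the second one on functions of zero mean. So Eq. (A1) defines a contraction on a ball of radius $O(\epsilon)$ in $C^1$. On this ball, the right-hand sides are $O(\epsilon)$-Lipschitz in $c$ as elements of $C^0$. The resulting profiles are therefore $O(\epsilon)$ in size, $O(\epsilon)$-Lipschitz in $c$, and continuous in $\nu$.

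Substituting them into Eq. (A2) gives
$$\mathcal G(c_k)=\nu\mathbf 1+\mathcal E_k(c,\nu),$$
where $\mathcal E_k$ and its Lipschitz constant in $c$ are $O(\delta)$. Let $J_k=J(c^{w_k}(\nu))$. The map
$$c_k\mapsto c_k-J_k^{-1}\big[\mathcal G(c_k)-\nu\mathbf 1-\mathcal E_k(c,\nu)\big]$$
is a contraction on a small ball around $(c^{w_k}(\nu))_k$. Its fixed point is continuous in $\nu$ and satisfies $c_k=c^{w_k}(\nu)+O(\delta)$.

This solves Eq. (1) on the ring as soon as $\sum_kb_k\in2\pi\mathbb Z$. To arrange that, expand
$$D_w(s):=\frac1M\sum_k\log T_{w_k}(s)=-\mu s+\sigma s^2+O(|s|^3).$$
The coefficients are real. Applying Eq. (7) to small positive $s$ and to small imaginary $s$ gives
$$\mu\ge\frac\beta\lambda,\qquad \sigma\ge\frac\beta{2\lambda^2}.\tag{A3}$$
By Eq. (6), the derivative of $M^{-1}\sum_kb^{w_k}(\nu)$ is $-\mu$. As $\nu$ crosses $I$, the sum $\sum_kb_k$ therefore changes by at least
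$$M\Big(\frac{\beta|I|}{\max_I\lambda}-O(\delta)\Big).$$
This exceeds $2\pi$ for small $\delta$ and large $M$. The intermediate value theorem then provides the required $\nu$. ∎

## Appendix B: Floquet multipliers on the hyperring

### 1. Reduction to a recurrence

Consider a locked state with $\nu\in I$ and $c_k=c^{w_k}(\nu)+O(\delta)$. Its Floquet solutions are $e^{\kappa st}(\varrho_i,\xi_i)$, where the amplitude and phase perturbations $\varrho_i,\xi_i$ are periodic and $|\operatorname{Im}\kappa s|\le\Omega/2$. We only need $\operatorname{Re}s\ge-1$. Linearizing Eq. (2) gives
$$(\partial_t+\kappa s+2\alpha)\varrho_i=O(\kappa)(\varrho,\xi),\qquad (\partial_t+\kappa s)\xi_i=\kappa\sum_j\big(\partial_{\theta_j}H_i\,\xi_j+\partial_{r_j}H_i\,\varrho_j\big).$$

Split $\xi_i$ into its mean $\bar\xi_i$ and the remainder $\tilde\xi_i$. By Fourier series, the first operator has an inverse of norm at most $1/\alpha$ on $L^2$. On functions of zero mean, the second has an inverse of norm at most $2/\Omega$.

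For the nodes $2k-1$ and $2k$, collect the unknowns into
$$X_k=\big(\bar\xi,\ \kappa^{-1/2}\varrho,\ \kappa^{-1/2}\tilde\xi\big),\qquad\text{and let }\ \ell X_k=\bar\xi_{2k}.$$
Inverting the two operators expresses the last two components of $X_k$ as $O(\delta)$ linear functions of $X_{k-1},X_k,X_{k+1}$. Up to terms of the same kind, the mean of the phase equations is $(s-J_k)\bar\xi=-J_k\mathbf 1\,\ell X_{k-1}$.

On any set where the matrices $(s-J_k)^{-1}$ are uniformly bounded, the Floquet problem is therefore equivalent to the cyclic system
$$X_k=A_kX_{k-1}+B_kX_k+B_k'X_{k+1}.\tag{B1}$$
Here $B_k,B_k'=O(\delta)$ and $A_k=E_k\ell+O(\delta)$, where
$$E_k=\big(-(s-J_k)^{-1}J_k\mathbf 1,\,0,\,0\big),\qquad \ell E_k=T_{w_k}(s).$$
By Lemma 1(b), this applies for $\operatorname{Re}s\ge0$ and on a fixed disc around $0$. All operators are analytic in $s$ and real for real $s$. The fixed points constructed below inherit both properties.

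To remove the backward coupling, solve
$$S_k=A_k+B_kS_k+B_k'S_{k+1}S_k$$
by contraction on the set $\max_k\|S_k-A_k\|\le1$. This gives $S_k=E_k\ell+O(\delta)$. In terms of $\chi_k=X_k-S_kX_{k-1}$, Eq. (B1) reads
$$\chi_k=(B_k+B_k'S_{k+1})\chi_k+B_k'\chi_{k+1}.\tag{B2}$$
The right-hand side is $O(\delta)\max_j\|\chi_j\|$, which forces $\chi=0$. Hence Eq. (B1) is equivalent to $X_k=S_kX_{k-1}$.

### 2. A scalar characteristic equation

Suppose in addition that all $|T_{w_k}(s)|$ are bounded below by a positive constant. Fix a real vector $e$ with $\ell e=1$, and consider the following cyclic equations for linear functionals $\ell_k$:
$$\ell_{k-1}=\frac{\ell_kS_k}{\ell_kS_ke}.$$
On a small ball around $\ell$, the right-hand side is $O(\delta)$-close in $C^1$ to the constant map $\ell$. By contraction there is a solution $\ell_k=\ell+O(\delta)$. It satisfies
$$\ell_kS_k=\tau_k\ell_{k-1},\qquad \tau_k=T_{w_k}+O(\delta).$$
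Moreover, $S_k$ maps $\ker\ell_{k-1}$ into $\ker\ell_k$ with norm $O(\delta)<1$.

We claim that Eq. (B1) has a nonzero solution if and only if
$$L(s):=\prod_k\tau_k(s)=1.\tag{B3}$$
Indeed, for any solution the numbers $m_k=\ell_kX_k$ obey $m_k=\tau_km_{k-1}$. If $m_0=0$, the contraction on the kernels forces $X=0$. So a nonzero solution requires $L=1$, and it is unique up to a factor. Conversely, if $L=1$, then $S_M\cdots S_1$ is a contraction of the affine hyperplane $\{\ell_0X=1\}$ into itself. Its fixed point gives a solution.

### 3. Stability in Theorem 1

*Small $s$.* Fix a disc around $0$ on which all three gains are within $1/2$ of $1$. On this disc,
$$D:=\frac1M\sum_k\log\tau_k=D_w+O(\delta).$$
The time derivative of the orbit is a Floquet solution with $s=0$, so $L(0)=1$. Since $D(0)$ is real, $D(0)=0$.

By Cauchy's estimates and Eq. (A3), $D=-\tilde\mu s+\tilde\sigma s^2+O(|s|^3)$, where $\tilde\mu$ and $\tilde\sigma$ lie between two positive constants. Hence
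$$\operatorname{Re}D\le-\tilde\mu\operatorname{Re}s+2\tilde\sigma(\operatorname{Re}s)^2-\tilde\sigma|s|^2+C|s|^3.$$
This is negative for $\operatorname{Re}s\ge0$ and $0<|s|\le s_1$, with $s_1$ independent of $\delta$ and $M$. Thus $|L|<1$ there, and Eq. (B3) has no solution.

*Simplicity of $s=0$.* The eigenspace is one-dimensional, as shown above. A Jordan block would give a solution $tY^0(t)+Y^1(t)$ of the variational equation, with $Y^0\ne0$ and $Y^1$ periodic. Then $Y^0+\kappa sY^1$ would solve the periodic problem up to $O(s^2)$, for fixed $M$ and $\epsilon$. Equation (B2) would give $\chi=O(s^2)$, and hence
$$(1-L(s))\,m_0(s)=O(s^2),\qquad m_0(0)\ne0.$$
This contradicts $L'(0)=-M\tilde\mu\neq0$.

*The region $\operatorname{Re}s\ge0$, $|s|\ge s_1$.* Here $|T_0|\le t_1$ for a constant $t_1<1$. Choose $t_0\in(0,t_1]$ with $t_0^{-\beta}\ge\sup|T_\pm|$, and put $t=\max(|T_0|,t_0)$. Then $|T_0|\le t$ and, by Lemma 1(c), $|T_\pm|\le t^{-\beta}$.

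In the equivalent norm $|\ell X|+\sqrt\delta\,\|X\|$, the operator $S_k$ has norm at most $|T_{w_k}|+C\sqrt\delta$. Counting letters as in Eq. (7), we find in this norm
$$\|S_M\cdots S_1\|\le\Big[t_1^\beta\big(1+C\sqrt\delta/t_0\big)\Big]^M<1$$
for small $\delta$. So Eq. (B1) has only the zero solution. This completes the proof of Theorem 1. ∎

### 4. Proof of Proposition 2

For small $\eta$, Eq. (4) and the invertibility of $J$ place every shape within $O(\delta)$ of $c^+(\nu)$ or $c^-(\nu)$. Hence Eq. (B3) applies. Suppose that a sequence of such states, with $\delta\to0$ and $M\to\infty$, contains no unstable one. We may assume that $\nu$ converges.

The zeros of $T_\pm$ are real. By Lemma 1(d), we can choose an open rectangle $U$, with closure in the open first quadrant, that contains a point where both $|T_\pm|>1$ and a distant point where both $|T_\pm|<1$. The functions $L$ are analytic on $U$ and omit the values $0$ and $1$. By Montel's theorem, a subsequence converges locally uniformly, either to an analytic function or to infinity. But $L\to\infty$ at the first point and $L\to0$ at the second, a contradiction. ∎

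## Appendix C: Proof of Lemma 2

Let $Y_k\in\mathbb R^4$ contain the amplitude and phase perturbations of the nodes $2k-1$ and $2k$. The variational equation is
$$\dot Y_k=\Lambda_k(t)Y_k+\kappa\,U_k(t)Y_{k-1}+\kappa q_3\,U_k'(t)Y_{k+1}.$$
The coefficients are periodic and uniformly bounded, and $\Lambda_k=\operatorname{diag}(-2\alpha,-2\alpha,0,0)+O(\kappa)$.

Define a second equation by multiplying every $U_k$ by $\sqrt\delta$ and dividing every $U_k'$ by $\sqrt\delta$. Since $q_3\le\delta$, both of its off-diagonal terms are $O(\kappa\sqrt\delta)$. Let $t_*$ be the first multiple of the period that exceeds $1/\kappa$. Let $\Phi$ and $\tilde\Phi$ be the propagators of the two equations over the time $t_*$. We show that $\tilde\Phi$ has an unstable eigenvalue, and then transfer this to $\Phi$ by comparing traces.

*Spectrum of $\tilde\Phi$.* Consider first $\dot Y=\Lambda_kY$ on $[0,t_*]$. The amplitudes equal $e^{-2\alpha t}$ times their initial values, up to $O(\kappa)|Y(0)|$. Their total effect on the phases is therefore $O(\kappa)|Y(0)|$. The phase block of $\Lambda_k$ has mean $\kappa\,[J(c_k)+O(\delta)]$. By first-order periodic averaging, the propagator is $\operatorname{diag}(0,e^{J(c_k)})+O(\delta)$. By Gronwall's inequality, the off-diagonal terms add $O(\sqrt\delta)$ in the maximum norm.

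Thus $\tilde\Phi$ is within $o(1)$ of a block-diagonal matrix whose blocks come from a fixed finite list. The resolvent of that matrix is bounded, independently of $M$, away from the finite set
$$\Sigma=\{0\}\cup\bigcup_{c'\in Z}\operatorname{spec}e^{J(c')}.$$
So all eigenvalues of $\tilde\Phi$ approach $\Sigma$. By continuity of the spectral projections, at least one of them approaches a point $\zeta_0\in\operatorname{spec}e^{J(c)}$ with $|\zeta_0|>1$.

*Comparison of traces.* Expand $\Phi^j$ and $\tilde\Phi^j$ in Dyson series in the off-diagonal terms. A term contributes to the trace only if its steps form a closed walk on the ring. A closed walk with fewer than $M$ steps has equally many forward and backward steps, so the factors $\sqrt\delta$ cancel. Only the longer walks differ. Therefore, for $j\le\sqrt M$ and large $M$,
$$|\operatorname{tr}\Phi^j-\operatorname{tr}\tilde\Phi^j|\le CMe^{Cj}\sum_{n\ge M}\frac{(Cj)^n}{n!}\le e^{-M}.\tag{C1}$$

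*A separating polynomial.* Let $K_1$ be a small closed disc around $\zeta_0$. Let $K_0$ consist of a closed disc around $0$ of radius slightly above $1$, together with small closed discs around the other points of $\Sigma$ of modulus above $1$. Take all these discs disjoint. By Runge's theorem, there is a polynomial within $1/8$ of $0$ on $K_0$ and within $1/8$ of $1$ on $K_1$.

Composition with $x\mapsto3x^2-2x^3$ triples the degree and replaces an error $e\le1/8$ by at most $4e^2$. After $n$ compositions the error is at most $2^{-2^n}$. Take the largest $n$ that keeps the degree at most $\sqrt M$. Then $2^n$ grows like a positive power of $M$, so the resulting polynomial $\Pi$ has error $o(1/M)$.

Since $|\Pi|\le1$ on the unit disc, its coefficients have modulus at most $1$. Equation (C1) then gives
$$\operatorname{tr}\Pi(\Phi)-\operatorname{tr}\Pi(\tilde\Phi)\to0.$$
All $4M$ eigenvalues of $\tilde\Phi$ lie in $K_0\cup K_1$, and at least one lies in $K_1$. Hence $\operatorname{Re}\operatorname{tr}\Pi(\tilde\Phi)\ge1-o(1)$. If the spectrum of $\Phi$ lay in the closed unit disc along a subsequence, then $\operatorname{tr}\Pi(\Phi)$ would tend to $0$ along it, a contradiction. Since $\Phi$ is a power of the monodromy matrix, the states are eventually unstable. ∎
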